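# Approximation algorithms and lower bounds for truncated linear metric labeling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We improve both known bounds on the approximability of metric labeling with the truncated linear metric $\min\{M,|a-b|\}$. The best approximation ratio for this problem has been $2+\sqrt2$ since the work of Chekuri, Khanna, Naor & Zosin in 2001. We prove that this ratio is not optimal, by rounding their linear program to within $2+\sqrt2-3\cdot10^{-5}$ for every $M$. We also show that the integrality gap of the program is at least $(16M-8)/(7M-3)$. Under the Unique Games Conjecture, the problem is therefore hard to approximate within any factor below $16/7$, and so is strictly harder than uniform metric labeling, whose threshold is $2$. For roundings that preserve the fractional marginals, we obtain the stronger lower bound $3-1/(2M-1)$.

## 1 Introduction

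Metric labeling models classification tasks in which related objects should receive similar labels. It was formulated by Kleinberg and Tardos [8], and it captures maximum a posteriori inference in a widely used class of Markov random fields. With $k$ labels and an arbitrary metric, the problem has an $O(\log k)$-approximation [8, 4] and no constant-factor approximation unless P = NP [3]. Much attention has therefore gone to the particular metrics that arise in applications.

We first recall the model. The input is a graph $G=(V,E)$ with edge weights $w_{uv}\ge0$, a set of $k$ labels with a metric $d$, and a cost $c(v,a)\ge0$ for giving label $a$ to vertex $v$. We seek a labeling $f$ that minimizes
$$\sum_{v\in V}c(v,f(v))+\sum_{uv\in E}w_{uv}\,d(f(u),f(v)).$$
The two sums are the *assignment cost* and the *separation cost*. In the *truncated linear* case, the labels are $1,\dots,k$ and
$$d(a,b)=\min\{M,|a-b|\}.$$

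Image restoration is the standard example [1, 5]. Vertices are pixels, labels are intensities, and $c(v,a)$ measures disagreement with a noisy observation. Neighboring pixels usually have similar intensities, so small differences are charged linearly. A large difference typically marks the boundary of an object, and the cap $M$ keeps such a boundary from being smoothed away.

We work with the *earthmover relaxation* of Chekuri, Khanna, Naor and Zosin [2]. It chooses a probability distribution $\mu_v$ on the labels for each vertex $v$, so as to minimize
$$\sum_{v\in V}\sum_a c(v,a)\mu_v(a)+\sum_{uv\in E}w_{uv}\,\mathrm{EMD}(\mu_u,\mu_v).\tag{LP}$$
Here $\mathrm{EMD}(\mu,\nu)$ is the least expected distance between two jointly distributed labels with marginals $\mu$ and $\nu$. Manokaran, Naor, Raghavendra and Schwartz [12] proved that if an instance has integrality gap $\rho$ for (LP), then under the Unique Games Conjecture it is NP-hard to approximate metric labeling with the same label metric within any factor below $\rho$. (A proof of the conjecture has been announced in [13]; our bounds on (LP) do not depend on it.)

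The two extremes of the truncated linear metric are well understood. Without truncation, the problem is solved exactly by a minimum cut [6]. For $M=1$ it is uniform metric labeling, where the ratio $2$ of [8] matches the integrality gap. For general $M$, Gupta and Tardos [5] gave a $4$-approximation by local search, and the interval rounding of [2] improved this to $2+\sqrt2=3.41421\ldots$. Later algorithms based on graph cuts reach the same ratio without solving (LP) [10, 9]. We know of no better algorithm, and of no lower bound beyond the $2$ inherited from the uniform metric. Thus either $2$ or $2+\sqrt2$ could have been the true threshold.

We show that neither is. In Section 2 we give a $3.41418$-approximation algorithm. Interval rounding assigns label $a$ to vertex $v$ with probability exactly $\mu_v(a)$, so all of its loss falls on the separation cost. We distort these probabilities slightly, by a random amount, and in return lower the separation factor for every fractional solution. Trading one part of a two-part guarantee against the other is familiar from facility location [11]; the work here is in finding a distortion that always helps.

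In Section 3 we prove that the integrality gap is at least $(16M-8)/(7M-3)$. This exceeds $2$ already for $M=2$, and it tends to $16/7$. We also prove a lower bound of $3-1/(2M-1)$ for every rounding that preserves the marginals $\mu_v$, as interval rounding and the uniform-metric rounding of [8] do.

The gain in the upper bound is numerically small, and its interest lies in showing that $2+\sqrt2$ can be beaten at all. We do not determine the worst-case integrality gap, which we leave between $16/7$ and $3.41418$.

## 2 An LP-rounding algorithm

In this section the labels may be arbitrary real numbers, and $M>0$ is part of the input.

**Theorem 2.1.** *Any solution of (LP) for a truncated linear metric can be rounded, in expected polynomial time, to a labeling with the following guarantees. (i) Its expected assignment cost is at most $1.0005$ times the fractional assignment cost. (ii) Its expected separation cost is at most $3.41418<2+\sqrt2-3\cdot10^{-5}$ times the fractional separation cost.*

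### 2.1 General setting

Rescale the labels and the edge weights so that
$$M=0.70667.$$
Shortening to $M$ any longer gap between consecutive labels does not change $d$. We may thus assume that the labels $a_1<\dots<a_k$ satisfy $B:=a_k-a_1+1\le k$. We describe the algorithm in real arithmetic; sampling with polynomially many bits introduces only an exponentially small error.

A *measure* is a nonnegative vector on the labels with total mass at most $1$, and $\delta_a$ is the unit mass at $a$. We add a symbol $\bot$, meaning "no label", and extend $d$ by $d(a,\bot)=M$ and $d(\bot,\bot)=0$. The extension is still a metric.

Fix the constants
$$h=0.1,\qquad s=0.008,\qquad \varepsilon=3\cdot10^{-6}.$$
Let $r$ be uniform on $(0,h]$ and put $\eta=e^r-1$. Define the random weight function
$$\psi(y)=\begin{cases}1+\varepsilon+\eta e^{-y/s}&\text{if }0\le y<1,\\0&\text{otherwise.}\end{cases}$$
It is nonincreasing on $[0,\infty)$. Since $\mathbf E[\eta]=(e^h-1-h)/h<0.05171$, we have
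$$\mathbf E\int_0^1\psi(y)\,dy\le1+\varepsilon+s\,\mathbf E[\eta]<1.000417,\tag{1}$$
$$\mathbf E\int_0^1y\,\psi(y)\,dy\le\frac{1+\varepsilon}2+s^2\,\mathbf E[\eta]<0.500005.\tag{2}$$

### 2.2 Rounding with weighted windows

**Algorithm.** A *proposal* consists of four independent random choices:

- an orientation, left-to-right or right-to-left, each with probability $1/2$;
- the number $\eta$ defined above;
- a position $T$, uniform on $[a_1,a_k+1]$;
- a threshold $\theta$, uniform on $(0,1]$.

A proposal maps each measure $\mu$ to a value $F(\mu)$, which is a label or $\bot$. For the left-to-right orientation, consider the *window* $W=(T-1,T]$ and put
$$\Psi_\mu(x)=\sum_{b\le x}\psi(T-b)\,\mu(b),\qquad
F(\mu)=\begin{cases}\min\{x:\Psi_\mu(x)\ge\theta\}&\text{if }\theta\le\mu(W),\\ \bot&\text{otherwise.}\end{cases}$$
The minimum exists because $\Psi_\mu(T)\ge\mu(W)$, and it is a label in $W$ of positive mass. For the other orientation, reflect the line about $(a_1+a_k)/2$, apply the same rule, and reflect back.

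The algorithm runs in rounds until all vertices are labeled. Each round draws one fresh proposal, and every unlabeled vertex $v$ with $F(\mu_v)\ne\bot$ receives the label $f(v)=F(\mu_v)$.

With $\varepsilon=\eta=0$, this is the interval rounding of [2]. The difference is that $\psi$ affects *which* label a vertex receives, but not *whether* it receives one. As a result, the scan through a window may always stop short of the window's far end.

**Analysis.** For measures $\mu$ and $\nu$, define
$$\Delta(\mu,\nu)=B\cdot\mathbf E\big[d(F(\mu),F(\nu))\big].$$
Equivalently, $\Delta$ is the integral of $d(F(\mu),F(\nu))$ over $T$ and $\theta$, averaged over $\eta$ and the orientation. It satisfies the triangle inequality.

**Lemma 2.2.** *The expected number of rounds is at most $k|V|$. For all vertices $u,v$ and labels $a$,*
$$\Pr[f(v)=a]\le1.000417\,\mu_v(a),\qquad \mathbf E[d(f(u),f(v))]\le\Delta(\mu_u,\mu_v).$$

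*Proof.* Each label lies in the window for a set of positions $T$ of length $1$. Hence $\Pr[F(\mu_v)\neq\bot]=1/B$, which gives the bound on the number of rounds.

For fixed $T$ and $\eta$, the thresholds that produce label $a$ in the left-to-right orientation have total length at most $\psi(T-a)\mu_v(a)$. The other orientation is symmetric. By (1), $\Pr[F(\mu_v)=a]\le1.000417\,\mu_v(a)/B$. Conditioning on $F(\mu_v)\ne\bot$ gives the first inequality.

Finally, consider the first round in which at least one of $u,v$ is labeled. Its proposal is conditioned on an event of probability at least $1/B$. If both vertices are labeled in this round, their distance is $d(F(\mu_u),F(\mu_v))$. If only one is, their final distance is at most $M$, which again equals $d(F(\mu_u),F(\mu_v))$. $\square$

It remains to compare $\Delta$ with EMD. We bound the cost of moving mass and the cost of removing it, as in [2]. Both bounds use the following observation. In the left-to-right orientation, if $\theta\le\min\{\mu(W),\nu(W)\}$, then $|F(\mu)-F(\nu)|$ is the length of the set of points $x\le T$ for which
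$$\min\{\Psi_\mu(x),\Psi_\nu(x)\}<\theta\le\max\{\Psi_\mu(x),\Psi_\nu(x)\}.\tag{3}$$

**Lemma 2.3.** *If $\mu=\lambda+\tau\delta_a$ and $\nu=\lambda+\tau\delta_b$, where $\lambda,\mu,\nu$ are measures and $\tau\ge0$, then*
$$\Delta(\mu,\nu)\le(2M+2.000834)\,\tau\,|a-b|.$$

*Proof.* Let $z=b-a>0$. By symmetry it suffices to treat the left-to-right orientation. Fix $\eta$.

The thresholds for which exactly one of $F(\mu),F(\nu)$ is $\bot$ have length $|\mu(W)-\nu(W)|$. The integral of this length over $T$ is at most $2\tau z$, so these thresholds contribute at most $2M\tau z$.

By (3), the remaining thresholds contribute at most the integral of
$$|\Psi_\mu(x)-\Psi_\nu(x)|=\tau\,\big|\psi(T-a)\mathbf 1[x\ge a]-\psi(T-b)\mathbf 1[x\ge b]\big|$$
over all pairs $x\le T$. The points $x\in[a,b)$ contribute at most $\tau z\int\psi$. For the points $x\in[b,T]$, substitute $y=T-b$. Since $\psi$ is nonincreasing on $[0,\infty)$, their contribution is
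$$\tau\int_0^\infty y\,\big(\psi(y)-\psi(y+z)\big)\,dy=\tau\int_0^\infty\min\{y,z\}\,\psi(y)\,dy\le\tau z\int\psi.$$
Add the three contributions and apply (1). $\square$

Thus the weights make moving mass slightly more expensive. They will make removing it cheaper. Translate the line so that the removed mass is at the origin, and let $\lambda$ be the remaining measure. Call a pair $(x,T)$ with $0\le x\le T<1$ *saved* if
$$\lambda\big((x,T]\big)\le\sum_{T-1<b\le x}\big(\varepsilon+\eta e^{-(T-b)/s}\big)\lambda(b).\tag{4}$$
This says exactly that $\Psi_\lambda(x)\ge\lambda(W)$, so that the scan of $\lambda$ never goes past $x$. Let $S(\lambda)$ be the expected area of the set of saved pairs, the expectation being over $\eta$. Let $\bar\lambda$ be the reflection of $\lambda$ about the origin.

**Lemma 2.4.** *If $\lambda$ and $\mu=\lambda+\tau\delta_0$ are measures and $\tau\ge0$, then*
$$\Delta(\mu,\lambda)\le\tau\left(M+0.500005-\frac{S(\lambda)+S(\bar\lambda)}2\right).$$

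*Proof.* Consider the left-to-right orientation. Only positions $T\in[0,1)$ matter. The thresholds $\theta\in(\lambda(W),\mu(W)]$ contribute $M\tau$ in total.

For $\theta\le\lambda(W)$ we use (3). A point $x<0$ contributes nothing. A point $x\in[0,T]$ is counted only when
$$\Psi_\lambda(x)<\theta\le\min\{\lambda(W),\ \Psi_\lambda(x)+\tau\psi(T)\}.$$
These thresholds have length at most $\tau\psi(T)$, and there are none if $(x,T)$ is saved. Since $\psi(T)\ge1$, the expected contribution is at most
$$\tau\left(\mathbf E\int_0^1T\,\psi(T)\,dT-S(\lambda)\right).$$
The other orientation gives the same bound with $\bar\lambda$ in place of $\lambda$. Average the two and apply (2). $\square$

### 2.3 A saving for every measure

The two extra terms of $\psi$ deal with different measures. If the mass on one side of the origin dwarfs the nearby mass on the other side, the term $\varepsilon$ saves a whole triangle of pairs. Otherwise the mass cannot grow quickly on both sides, and the term $\eta e^{-y/s}$ saves pairs near the diagonal $x=T$.

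**Lemma 2.5.** *Every measure $\lambda$ satisfies $S(\lambda)+S(\bar\lambda)\ge0.000662$.*

*Proof.* Write $R(t)=\lambda((0,t])$ and $L(t)=\lambda([-t,0))$. Define
$$p=\sup\{t\in(0,1):R(t)\le\varepsilon L(1-t)\},\qquad q=\sup\{t\in(0,1):L(t)\le\varepsilon R(1-t)\},$$
where the supremum of the empty set is $0$. Both sets are downward closed in $(0,1)$.

*Step 1: the triangles.* Suppose that $0<T<p$ and that $\lambda$ has no mass at $T-1$; the latter excludes only finitely many $T$. For every $x\in[0,T]$, the left side of (4) is at most $R(T)$ and the right side is at least $\varepsilon L(1-T)$. So $(x,T)$ is saved. These pairs contribute $p^2/2$ to $S(\lambda)$, and symmetrically we get $q^2/2$ for $S(\bar\lambda)$.

If $p+q\ge1$, the total is at least $1/4$ and we are done. Otherwise, choose $p'>p$ and $q'>q$ with $\ell:=1-p'-q'>0$. Then
$$R(p')>\varepsilon L(1-p'),\qquad L(q')>\varepsilon R(1-q').$$
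In particular $R(p')$ and $L(q')$ are positive. Multiplying the two inequalities shows that the nonnegative numbers
$$\Lambda_+=\ln\frac{R(1-q')}{R(p')},\qquad\Lambda_-=\ln\frac{L(1-p')}{L(q')}$$
satisfy
$$\Lambda_++\Lambda_-\le2\ln(1/\varepsilon).\tag{5}$$

*Step 2: a potential.* On the interval $J=[p',1-q']$, which has length $\ell$, define
$$Z(x)=\sum_{0<b\le x}e^{b/s}\lambda(b),\qquad u(x)=\ln Z(x)+\frac{hx}s.$$
The function $u$ is increasing. Since $Z(p')\ge R(p')$ and $Z(1-q')\le e^{1/s}R(1-q')$, its values on $J$ lie in an interval of length $(1+h)/s+\Lambda_+$.

We claim that a pair $x\le T$ in $J$ is saved whenever $u(T)-u(x)\le r$. Put $y=(T-x)/s$ and $D=\ln(Z(T)/Z(x))\ge0$. The hypothesis reads $D+hy\le r$. As $r\le h$, it implies $y\le1$ and $D\le(1-y)r$. By convexity of the exponential,
$$e^y(e^D-1)\le e^y(1-y)(e^r-1)\le\eta.$$
Therefore
$$\lambda\big((x,T]\big)\le e^{-x/s}\big(Z(T)-Z(x)\big)=e^y(e^D-1)\,e^{-T/s}Z(x)\le\eta\sum_{0<b\le x}e^{-(T-b)/s}\lambda(b).$$
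This implies (4) and proves the claim.

*Step 3: counting the saved pairs.* Recall that $r$ is uniform on $(0,h]$. By the claim, a pair $x\le T$ in $J$ is saved with probability at least $\max\{0,\,1-|u(T)-u(x)|/h\}$. This quantity is $1/h$ times the length of the set of numbers $z$ for which $[z,z+h]$ contains both $u(x)$ and $u(T)$.

Let $m(z)$ be the length of $\{x\in J:u(x)\in[z,z+h]\}$. By the previous paragraph, the expected saved area within $J\times J$ is at least $\frac1{2h}\int m(z)^2\,dz$. Now $\int m(z)\,dz=h\ell$, and $m$ vanishes outside an interval of length $Q+\Lambda_+$, where $Q=(1+h)/s+h$. The Cauchy–Schwarz inequality gives
$$\frac1{2h}\int m(z)^2\,dz\ge\frac{h\ell^2}{2(Q+\Lambda_+)}.$$
These pairs are disjoint from those of Step 1. The same argument applies to $\bar\lambda$ on $[q',1-p']$, with $\Lambda_-$ in place of $\Lambda_+$.

*Step 4: adding up.* By (5) and the convexity of $t\mapsto1/(Q+t)$,
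$$S(\lambda)+S(\bar\lambda)\ge\frac{p^2+q^2}2+g\,\ell^2,\qquad\text{where } g=\frac h{Q+\ln(1/\varepsilon)}.$$
Let $p'\to p$ and $q'\to q$, and write $t=p+q$. The right side becomes at least $t^2/4+g(1-t)^2$, whose minimum over $t$ is
$$\frac g{1+4g}=\frac h{(1+h)/s+5h+\ln(1/\varepsilon)}\ge\frac{0.1}{137.5+0.5+13}>0.000662.\qquad\square$$

### 2.4 The two bounds combined

*Proof of Theorem 2.1.* Part (i) and the running time follow from Lemma 2.2. For part (ii), it suffices to show that $\Delta(\mu,\nu)\le3.41418\cdot\mathrm{EMD}(\mu,\nu)$ for all probability distributions $\mu,\nu$. Carry out an optimal transport plan one pair of labels at a time. By the triangle inequality, we need only consider a single step, from $\lambda+\tau\delta_a$ to $\lambda+\tau\delta_b$.

If $|a-b|\le M$, Lemma 2.3 bounds the cost of this step by
$$(2M+2.000834)\,\tau\,d(a,b)=3.414174\,\tau\,d(a,b).$$
If $|a-b|>M$, we pass through $\lambda$. Lemmas 2.4 and 2.5, applied once at $a$ and once at $b$, bound the cost by
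$$2\tau\,(M+0.500005-0.000331)=\left(2+\frac{0.999348}{0.70667}\right)\tau M<3.41417\,\tau\,d(a,b).\qquad\square$$

**A note on the weights.** Ignoring lower-order terms, let $H=s\,\mathbf E[\eta]$ be the added weight. The factor for short moves rises by $2H$. The factor for long moves falls by $2/M\approx2\sqrt2$ times the average saving. A net gain thus needs an average saving above $H/\sqrt2$. This is why $\eta$ is random: against a fixed $\eta$, evenly spaced atoms can hold the saving to about $H/2$.

## 3 Lower bounds

We return to the labels $[k]=\{1,\dots,k\}$, and $M$ is now a fixed positive integer. Call a randomized rounding *unbiased* if $\Pr[f(v)=a]=\mu_v(a)$ for all $v$ and $a$.

**Theorem 3.1.** *(i) If the integrality gap of (LP) with truncation $M$ is at most $\alpha$ for every $k$, then*
$$\alpha\ge\frac{16M-8}{7M-3}.$$
*(ii) Let $M\ge2$. Suppose that, for every $k$, every solution of (LP) has an unbiased rounding whose expected separation cost is at most $\alpha$ times the fractional one. Then*
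$$\alpha\ge3-\frac1{2M-1}.$$

Part (i) and the theorem of [12] quoted in Section 1 give the following.

**Corollary 3.2.** *Assume the Unique Games Conjecture. For every $\alpha<16/7$ there are constants $k$ and $M$ for which it is NP-hard to approximate truncated linear metric labeling within $\alpha$.*

### 3.1 Reduction to one block of labels

We identify a nonempty set of labels with the uniform distribution on it. An *$\alpha$-scheme* on $[k]$ is a random map $f$ that picks a label $f(U)\in U$ from every nonempty $U\subseteq[k]$, such that
$$\mathbf E[d(f(U),f(U'))]\le\alpha\,\mathrm{EMD}(U,U')\qquad\text{for all }U,U'.\tag{6}$$
The scheme is *unbiased* if each $f(U)$ is uniform on $U$. The next lemma is the usual duality between integrality gaps and rounding schemes; see [7].

**Lemma 3.3.** *Under the hypothesis of Theorem 3.1(i), there is an $\alpha$-scheme on $[k]$ for every $k$. Under the hypothesis of Theorem 3.1(ii), there is an unbiased one.*

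*Proof.* The distributions on maps $f$ with $f(U)\in U$ form a polytope, and so do the unbiased ones. Suppose that no point of the relevant polytope satisfies (6). By the minimax theorem, there are weights $w_{UU'}\ge0$ such that every point of it satisfies
$$\sum w_{UU'}\,\mathbf E[d(f(U),f(U'))]>\alpha\sum w_{UU'}\,\mathrm{EMD}(U,U').$$
Form an instance with one vertex for each $U$ and with these edge weights. Let $c(U,a)$ be $0$ for $a\in U$ and sufficiently large otherwise. The fractional solution $\mu_U=U$ contradicts the hypothesis. $\square$

We now place many copies of a block of $K$ labels far apart, and record what a scheme does inside one copy. Transferring a label from one copy to another is paid for once by (LP), but it disturbs both copies. Each copy can therefore use only half of the budget. The same effect causes the gap of $2$ for the uniform metric [8].

A *pattern* is a map $\varphi$ that assigns to each $S\subseteq[K]$ a value $\varphi(S)\in S\cup\{\bot\}$. As before, $d(a,\bot)=M$. Given nonnegative weights $z_\varphi$ on the patterns, write $\langle Y\rangle=\sum_\varphi z_\varphi Y(\varphi)$, with an event standing for its indicator. We write $S+a$ for $S\cup\{a\}$.

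**Lemma 3.4.** *Suppose that there is an $\alpha$-scheme on $[k]$ for every $k$. Let $\pi$ be a probability distribution on subsets of $[K]$ with mean size $m>0$. Then there are weights on the patterns such that, for all $S\subseteq[K]$ and $a,b\in[K]\setminus S$:*

**(P1)** $\sum_{A\subseteq[K]}\pi(A)\,\langle\varphi(A)\ne\bot\rangle=m$;

**(P2)** $\langle d(\varphi(S+a),\varphi(S+b))\rangle\le\alpha\,d(a,b)$;

**(P3)** $\langle d(\varphi(S+a),\varphi(S))\rangle\le\alpha M/2$.

*If the schemes are unbiased, then in addition:*

**(P4)** $\langle\varphi(S+a)=a\rangle=1$.

*Proof.* The pattern that is identically $\bot$ contributes to none of these expressions, and we discard its weight throughout. Assume first that $\pi$ has full support.

Take $N$ copies of $[K]$ on the line, any two at distance at least $M$. Asymptotic notation refers to $N\to\infty$ with everything else fixed. For a label $x$, let $[x]_i$ be its position in copy $i$, or $\bot$ if it is not in that copy. Note that
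$$d([x]_i,[y]_i)\le d(x,y).\tag{7}$$

Draw $\mathbf S=(S_1,\dots,S_N)$ with independent coordinates from $\pi$, and view it as a set of labels by placing $S_i$ in copy $i$. Let $\mathbf S^{i\leftarrow A}$ be the result of replacing $S_i$ by $A$. Draw $f$ independently from an $\alpha$-scheme, with the conventions $f(\emptyset)=\bot$ and $[\bot]_i=\bot$. Define
$$\varphi_i(A)=\big[f(\mathbf S^{i\leftarrow A})\big]_i,\qquad z_\varphi=m\sum_{i=1}^N\Pr[\varphi_i=\varphi].$$

By Hoeffding's inequality, $\mathbf S$ has $Nm\pm N^{2/3}$ labels except with probability $\exp(-\Omega(N^{1/3}))$. The exceptional event is negligible in every sum below. Outside it, and after changing at most two coordinates, the set has $(1+o(1))Nm$ labels. Replacing one label $x$ of such a set by a new label $y$ moves it by at most $(1+o(1))\,d(x,y)/(Nm)$ in EMD.

We verify the four properties up to an error of $o(1)$. The left side of (P1) equals $m\sum_i\Pr[f(\mathbf S)\text{ is in copy }i]=m-o(1)$. For (P2), apply (6) and (7) to $\mathbf S^{i\leftarrow S+a}$ and $\mathbf S^{i\leftarrow S+b}$, and sum over $i$. For (P4), an unbiased scheme has $\Pr[\varphi_i(S+a)=a]=(1+o(1))/(Nm)$.

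For (P3), call an ordered pair $i\ne j$ *good* if, for all $A,A'\subseteq[K]$,
$$\big[f(\mathbf S^{i\leftarrow A,\,j\leftarrow A'})\big]_i=\varphi_i(A)\qquad\text{and}\qquad\big[f(\mathbf S^{i\leftarrow A,\,j\leftarrow A'})\big]_j=\varphi_j(A').$$
We claim that the expected number of pairs that are not good is $O(1)$. Fix $j$, $A$ and $A'$. By conditioning on $S_i=A$, the first equality fails with probability at most
$$\frac1{\pi(A)}\Pr\Big[\big[f(\mathbf S^{j\leftarrow A'})\big]_i\ne\big[f(\mathbf S)\big]_i\Big].$$
Two distinct labels have different projections for at most two indices $i$. So the sum of these bounds over $i\ne j$ is at most
$$\frac2{\pi(A)}\Pr\big[f(\mathbf S^{j\leftarrow A'})\ne f(\mathbf S)\big]=O(1/N).$$
The last estimate follows from (6), because the two sets are within $O(1/N)$ in EMD and distinct labels are at distance at least $1$. Summing over $j,A,A'$, and treating the second equality symmetrically, proves the claim.

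Now put $D_i=d(\varphi_i(S+a),\varphi_i(S))$. For a good pair, at least one of $\varphi_i,\varphi_j$ is identically $\bot$, since otherwise some value of $f$ would lie in both copies. Hence one of $D_i,D_j$ is zero, and (7) gives
$$D_i+D_j\le d\big(f(\mathbf S^{i\leftarrow S+a,\,j\leftarrow S}),\ f(\mathbf S^{i\leftarrow S,\,j\leftarrow S+a})\big).$$
For any other pair, $D_i+D_j\le2M$. The two sets on the right differ by the replacement of one label. Summing over all ordered pairs and using (6), we get
$$2(N-1)\sum_i\mathbf E[D_i]\le N(N-1)\,\frac{(1+o(1))\,\alpha M}{Nm}+O(1).$$
This is (P3) up to $o(1)$.

The weights stay bounded as $N\to\infty$, by (P1) and full support. A convergent subsequence gives weights that satisfy the properties exactly.

Finally, approximate an arbitrary $\pi$ by distributions with full support. Since $\varphi(\emptyset)=\bot$, (P3) and the triangle inequality give $\langle\varphi(A)\ne\bot\rangle\le\alpha|A|/2$. So the weights are again bounded, and we take a subsequential limit. $\square$

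### 3.2 The integrality gap

We use sets of at most two labels. The idea is that (P2) forces many patterns to accept both of two singletons at distance $M$. Such a pattern must change its answer when a suitable one of the two labels is removed from the pair, and this uses up part of the budget (P3).

*Proof of Theorem 3.1(i).* Let $K>M$. Apply Lemma 3.4 with $\pi$ uniform on the pairs $P_j=\{j,j+M\}$, $1\le j\le K-M$. Then (P1) reads
$$\sum_j\langle\varphi(P_j)\ne\bot\rangle=2(K-M).\tag{8}$$
For a pattern $\varphi$, let $I=\{j\in[K]:\varphi(\{j\})=j\}$. Let $t$ be the number of indices $j<K$ for which exactly one of $j,j+1$ lies in $I$.

By (P3) with $S=\emptyset$, we have $\langle j\in I\rangle\le\alpha/2$ for every $j$. Thus
$$\langle|I|\rangle\le\alpha K/2.\tag{9}$$

The number of indices $j$ with both $j,j+1\in I$ is $|I|-\frac12\big(t+\mathbf 1[1\in I]+\mathbf 1[K\in I]\big)$. Consequently,
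$$\sum_{j<K}d\big(\varphi(\{j\}),\varphi(\{j+1\})\big)=\Big(M-\frac12\Big)t+|I|-\frac{\mathbf 1[1\in I]+\mathbf 1[K\in I]}2.$$
By (P2), it follows that
$$\Big(M-\frac12\Big)\langle t\rangle+\langle|I|\rangle\le\alpha(K-1)+\frac\alpha2\le\alpha K.\tag{10}$$

Next, every pattern satisfies
$$d\big(\varphi(P_j),\varphi(\{j\})\big)+d\big(\varphi(P_j),\varphi(\{j+M\})\big)\ge M\big(2\cdot\mathbf 1[\varphi(P_j)\ne\bot]-\mathbf 1[P_j\cap I\ne\emptyset]\big).\tag{11}$$
This is trivial if $\varphi(P_j)=\bot$. Otherwise $\varphi(P_j)$ is one of the two labels, and the value of $\varphi$ on the other singleton is at distance $M$ from it. If moreover $P_j\cap I=\emptyset$, both terms on the left equal $M$.

At most $Mt$ pairs $P_j$ meet $I$ in exactly one label, since each such pair spans one of the $t$ changes and each change is spanned by at most $M$ pairs. Also $\sum_j|P_j\cap I|\le2|I|$. Hence at most $|I|+Mt/2$ pairs meet $I$. Sum (11) over $j$, apply $\langle\cdot\rangle$, and use (P3) and (8) to obtain
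$$(4-\alpha)(K-M)\le\langle|I|\rangle+\frac M2\langle t\rangle.$$

Let $\rho=M/(2M-1)\le1$. Adding $1-\rho$ times (9) to $\rho$ times (10) bounds the right side by $\alpha K(1+\rho)/2$. Letting $K\to\infty$ yields $4-\alpha\le\alpha(1+\rho)/2$, that is,
$$\alpha\ge\frac8{3+\rho}=\frac{16M-8}{7M-3}.\qquad\square$$

### 3.3 Unbiased roundings

Here we use the full block and the sets obtained from it by removing one label.

*Proof of Theorem 3.1(ii).* Apply Lemma 3.4 to unbiased schemes, with any $\pi$ of positive mean size. Let
$$\beta=\frac{M^2}{2(M-1)},\qquad\text{so that}\qquad2\beta+M^2=2\beta M.$$
Take $K\ge2\beta$ and put $\zeta=2\beta M/K\le M$. For $a\in[K]$, define a nonnegative function $g_a$ by
$$g_a(\bot)=0,\qquad g_a(b)=2M-\zeta-d(a,b)+2\beta\cdot\mathbf 1[a=b]\quad(b\in[K]).$$
For a pattern $\varphi$, write $Y=\varphi([K])$ and $X_a=\varphi([K]\setminus\{a\})$, with $X_{K+1}=X_1$. We claim that
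$$\sum_{a=1}^K\big(g_a(Y)-g_a(X_a)-d(Y,X_a)\big)\le\beta\sum_{a=1}^Kd(X_a,X_{a+1}).\tag{12}$$

If $Y=\bot$, the left side is nonpositive. So let $Y$ be a label. If $X_a$ is a label, then $X_a\ne a$, and the triangle inequality bounds the $a$-th term on the left by $2\beta\cdot\mathbf 1[a=Y]$. If $X_a=\bot$, that term equals
$$2\beta\cdot\mathbf 1[a=Y]+\big(M-d(a,Y)\big)-\zeta.$$
Note that $\sum_a(M-d(a,Y))\le M^2$. There are three cases.

**Case 1: no $X_a$ is $\bot$.** The left side is at most $2\beta$. The cyclic sequence $(X_a)$ is not constant, because $X_1=b$ implies $X_b\ne X_1$. So the right side is at least $2\beta$.

**Case 2: some but not all $X_a$ are $\bot$.** The left side is at most $2\beta+M^2=2\beta M$. The cyclic sequence enters and leaves $\bot$, so the right side is at least $2\beta M$.

**Case 3: all $X_a$ are $\bot$.** The left side is at most $2\beta+M^2-K\zeta=0$.

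This proves (12). By (P4),
$$\langle g_a(Y)-g_a(X_a)\rangle=\sum_{b\in[K]}g_a(b)-\sum_{b\in[K]\setminus\{a\}}g_a(b)=2M+2\beta-\zeta.$$
By (P3), $\langle d(Y,X_a)\rangle\le\alpha M/2$. By (P2), $\langle d(X_a,X_{a+1})\rangle$ is at most $\alpha$ for $a<K$ and at most $\alpha M$ for $a=K$. Applying $\langle\cdot\rangle$ to (12) therefore gives
$$K\Big(2M+2\beta-\zeta-\frac{\alpha M}2\Big)\le\alpha\beta\,(K-1+M).$$
Divide by $K$ and let $K\to\infty$. Then $\zeta\to0$, and
$$\alpha\ge\frac{2M+2\beta}{M/2+\beta}=3-\frac1{2M-1}.\qquad\square$$
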